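# Ordered impurities lift the pair-breaking cap on persistent currents in fermionic superfluid rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using the weak-coupling limit of Bogoliubov–de Gennes theory, we determine how far ordered impurities can raise the winding number of a persistent current in a thin fermionic ring. Simulations with dilute impurities found it to be capped by the pair-breaking threshold of the clean ring. We show that dense arrays remove this cap. The current stays fully paired and stable up to a new threshold, which can exceed the clean one by an arbitrarily large factor at equal density and gap. For radial barriers with superfluid fraction $f_s$, the largest attainable factor lies between $f_s^{-2/3}$ and $1.82\,f_s^{-2/3}$. An exactly solvable array also carries a dissipationless current 10% above the clean depairing current, while no barrier array raises the pair-breaking current by more than 29%.

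## Introduction

A superfluid moving through an inhomogeneous medium carries less current at a given phase gradient than a uniform one, even at zero temperature [1,2]. It does not follow that it tolerates a smaller phase gradient. How the loss of superfluid fraction relates to the stability of the flow is a basic question for atomic circuits, superconductors and neutron-star crusts.

Ultracold gases in ring traps address this question directly, because the phase gradient is fixed by the winding number $w$ [3,4]. In Bose–Einstein condensates, adding barriers or impurities raises the critical winding number $w_c$ [5–7]. Fermionic rings have a second threshold, $w_{\rm pb}$, above which the flow breaks Cooper pairs even without impurities [8]. Tüzemen *et al.* [9] simulated a ring in the Bardeen–Cooper–Schrieffer (BCS) regime with up to 16 Gaussian impurities. They found that $w_c$ can grow with the number of impurities but never passes $w_{\rm pb}$, and concluded that the clean-ring threshold caps the stabilization.

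Two earlier lines of work suggest that denser impurities may behave differently. In superconductors, random scatterers raise the critical phase gradient, as $f_s^{-1/2}$ in the dirty limit [10,11], although they lower the depairing current [12]. The stability of that diffusive state was recently analyzed in Ref. [13]. For optical lattices, flow instabilities have been computed in the Hubbard model [14]. Closest to our work, Watanabe *et al.* [15] found numerically, at selected lattice depths, that pair breaking is suppressed when the recoil and Fermi energies are comparable. They traced this to the small Doppler shift near the zone edge. These studies do not determine how much an ordered array can gain.

Here we turn the mechanism of Ref. [15] into analytic bounds. We first show that, for any periodic array, the current is stable against all small deformations of the pairing field until the quasiparticle gap closes. We then prove that this threshold can be made arbitrarily larger than $w_{\rm pb}$, including with Gaussian impurities. For radial barriers of any profile we derive the cap that replaces $w_{\rm pb}$, and we construct an array that attains its exponent. The same array beats the clean depairing current, which random impurities do not.

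## Theoretical model

We consider a three-dimensional, spin-balanced Fermi gas at zero temperature, with $\hbar$ and the atomic mass set to one. Its mean density is $\rho_0=k_F^3/3\pi^2$, and $\varepsilon_F=k_F^2/2$. The ring has radius $R$, much larger than its width and than the coherence length $\xi$. We unroll it along $x$ and use periodic boundary conditions in the transverse directions. In a thin ring, impurities cannot gain anything by pushing the flow to a larger radius.

The impurities create a static periodic potential $V$, which includes any Hartree field and has period $a$ along $x$. We keep $V$ fixed and take the contact attraction $g>0$ to be weak, so that the gap is small compared with all band-structure energies and $a\ll\xi$. In this limit the Bogoliubov–de Gennes (BdG) equations reduce to the standard quasiclassical theory on the Fermi surface of $V$ [16,17]. All results below are derived within that theory.

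A Bloch state $k$ on the Fermi surface has velocity $\vec v_k$ and density $n_k(s)$, where $s$ is the position inside a unit cell. We denote cell averages by $\langle\cdot\rangle_c$, with $\langle n_k\rangle_c=1$, and Fermi-surface averages by $\langle\cdot\rangle_F$. The density of states per spin is $N_F$. We assume that the velocities $\vec v_k$ span all three directions.

A pairing field with winding number $w\ge0$ is written as $e^{2iqx}d(\vec r,s)$, with $q=w/2R$ and $d$ slowly varying in $\vec r$. The state $k$ feels the field $D_k(\vec r)=\langle n_kd\rangle_c$. Up to a constant, the grand potential per unit volume is

$$
\Omega_q[d]=\frac{\rho_sq^2}{2}+\frac{\overline{\langle|d|^2\rangle_c}}{g}-\frac{N_F}{2}\Big\langle{\rm tr}\,\big|H_k+qv_k^x\big|\Big\rangle_F,
\qquad
H_k=\begin{pmatrix}-i\vec v_k\cdot\nabla&D_k\\ D_k^*&i\vec v_k\cdot\nabla\end{pmatrix}.
\tag{1}
$$

The bar is the average over $\vec r$. The operators act on plane waves with energy $\zeta=\vec v_k\cdot\vec p$ inside the pairing window $|\zeta|<\omega_c$. The trace is the integral over $\zeta$ of the two diagonal matrix elements. The superfluid density is $\rho_s=f_s\rho_0=2N_F\langle(v_k^x)^2\rangle_F$ [18].

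At rest, the pairing field is a positive solution $d_0(s)$ of the gap equation,

$$
d_0=gN_F\langle n_kL_k\Delta_k\rangle_F,\qquad
\Delta_k=\langle n_kd_0\rangle_c,\qquad
L_k={\rm arsinh}\frac{\omega_c}{\Delta_k}.
\tag{2}
$$

We retain the full dependence of the gap $\Delta_k$ on $k$ and denote its extreme values by $\Delta_{\min}$ and $\Delta_{\max}$.

The reference system is a clean ring with the same radius and density, and with gap $\Delta$. Its pair-breaking winding number and current density are

$$
w_{\rm pb}(\Delta)=2R\Delta/k_F,\qquad J_{\rm pb}(\Delta)=\rho_0\Delta/k_F .
\tag{3}
$$

The first expression is the weak-coupling form of the threshold in Refs. [8,9]. The clean current continues to rise slightly beyond this point. Its maximum, the depairing current, is $1.01J_{\rm pb}$ and is reached at $1.03w_{\rm pb}$ [19].

## Results

We begin with stability. The quasiparticle energies for $d=d_0$ are $qv_k^x\pm(\zeta^2+\Delta_k^2)^{1/2}$, so the gap closes at

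$$
w_*=2R\min_k\frac{\Delta_k}{|v_k^x|}.
\tag{4}
$$

*For $w<w_*$, let $\delta=\min_k(\Delta_k-q|v_k^x|)>0$. Every field with $\sup|d-d_0|<\delta$ satisfies $\Omega_q[d]\ge\Omega_q[d_0]$, with equality only for a global change of phase.*

The proof first removes the flow. The operator $H_k[d_0]$ has no spectrum in $(-\Delta_k,\Delta_k)$, and replacing $d_0$ by $d$ perturbs it by less than $\delta$ in norm. Along the straight path from $d_0$ to $d$, no level therefore enters $[-q|v_k^x|,q|v_k^x|]$. This gives

$$|H_k+qv_k^x|=|H_k|+qv_k^x\,{\rm sgn}H_k .$$

Since no level crosses zero, ${\rm tr}\,{\rm sgn}H_k$ keeps its initial value, which is zero. Hence $\Omega_q[d]=\rho_sq^2/2+\Omega_0[d]$ throughout the neighborhood. This extends to nonuniform fields the classical observation that flow below the Landau velocity leaves the gap unchanged [19].

It remains to show that $d_0$ minimizes $\Omega_0$. Let $y_k=\overline{|D_k|^2}$. A diagonal element of $H_k^2$ is at most $\zeta^2+y_k$. Using the concavity of the square root twice, we find

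$$
\tfrac12{\rm tr}|H_k|\le\int d\zeta\sqrt{\zeta^2+y_k}\le\int d\zeta\sqrt{\zeta^2+\Delta_k^2}+L_k(y_k-\Delta_k^2).
\tag{5}
$$

Equation (2) implies $\langle d_0^2\rangle_c/g=N_F\langle L_k\Delta_k^2\rangle_F$, and therefore

$$
\Omega_0[d]-\Omega_0[d_0]\ge\overline{\langle|d|^2\rangle_c}/g-N_F\langle L_ky_k\rangle_F .
\tag{6}
$$

The Cauchy–Schwarz inequality gives $|D_k|^2\le\Delta_k\langle n_k|d|^2/d_0\rangle_c$. We multiply by $N_FL_k$, average over $k$ and $\vec r$, and use Eq. (2). This shows that the right side of Eq. (6) is nonnegative.

Equality in the last step requires $d=\Psi(\vec r)d_0(s)$. Equality in Eq. (5) requires the off-diagonal block $-i\vec v_k\cdot\nabla D_k$ of $H_k^2$ to vanish, and $y_k=\Delta_k^2$. Thus $\Psi$ is a constant phase, which completes the proof.

The state $d_0$ is therefore self-consistent and carries the current $\rho_sq$ with no broken pairs. As a gapped energy minimum, it has neither a Landau nor a linear dynamical instability [20]. A vortex requires a zero of $D_k$ and cannot form within this neighborhood. Every winding number below $w_*$ is thus stable.

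To compare with the clean ring, we introduce the largest velocity along the ring, $u=\max_k|v_k^x|$, and the enhancement factor $\eta=k_F/u$. Equations (3) and (4) give

$$
\eta\,w_{\rm pb}(\Delta_{\min})\le w_*\le\eta\,w_{\rm pb}(\Delta_{\max}).
\tag{7}
$$

The threshold current $J_*=\rho_sw_*/2R$ obeys the same bounds with $w_{\rm pb}$ replaced by $J_{\rm pb}$ and $\eta$ by $f_s\eta$. Since $\Delta_{\min}$ is the excitation gap at rest, $\eta>1$ means that the ring outperforms a clean ring with the same density and excitation gap.

*The factor $\eta$ is unbounded, and Gaussian impurities suffice to make it arbitrarily large.* Suppose that each period contains a slab of thickness $b$ across the ring in which $V\ge\mu+U$, where $\mu$ is the chemical potential and $U>0$. Let $\psi$ be a Bloch state on the Fermi surface, and let $n(x)$ be the transverse average of $|\psi|^2$. Its current $v^x$ does not depend on $x$. With $\langle\cdot\rangle_\perp$ denoting the transverse average, the Schrödinger equation gives, inside the slab,

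$$
n''=2\langle|\nabla\psi|^2\rangle_\perp+4\langle(V-\mu)|\psi|^2\rangle_\perp\ge\frac{2(v^x)^2}{n}+4Un\ge4\sqrt{2U}\,|v^x|.
$$

Expanding $n$ about the middle of the slab shows that its integral over the slab is at least $\sqrt{2U}|v^x|b^3/6$. Its integral over a full period is $a$, so

$$
u\le\frac{6a}{b^3\sqrt{2U}} .
\tag{8}
$$

A square lattice of Gaussian impurities, uniform along $z$ as in Ref. [9], has $V=\lambda G(x)G(y)$, where $G>0$ is a periodized Gaussian. At fixed density, $\mu=\lambda G_{\min}^2+o(\lambda)$, because the number of states in any fixed neighborhood of the potential minimum, with energy below $\lambda(G_{\min}^2+\epsilon)$, diverges with $\lambda$ for every $\epsilon>0$. In a slab around the maximum of $G(x)$ we have $V\ge\lambda G(x)G_{\min}$, so $U$ grows in proportion to $\lambda$. Equation (8) then gives $\eta\to\infty$. For any prescribed factor, there is thus an impurity height at which $w_*/w_{\rm pb}$ exceeds that factor at sufficiently weak coupling.

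We now turn to radial barriers, $V=V(x)$, for which the optimal gain can be determined. The single-particle energies are $\varepsilon(k)+k_\perp^2/2$. We use the extended-zone scheme and write $v(k)=d\varepsilon/dk$. The transverse density of states is constant, so the Fermi-surface average is a uniform average over $0<k<k_\mu$, where $k_\mu$ is the largest occupied wave number. Then $N_F=k_\mu/2\pi^2$ and

$$
P\equiv\frac{k_F^3}{3}=\int_0^{k_\mu}(\mu-\varepsilon)\,dk\ge\int_0^{k_\mu}kv\,dk,\qquad
S\equiv\int_0^{k_\mu}v^2dk,\qquad f_s=\frac SP .
\tag{9}
$$

The inequality follows from integration by parts, with each band gap below $\mu$ adding a positive term. It is an equality when $\mu$ lies in the lowest band.

The phase of a Bloch state has gradient $v/n_k$ and mean gradient $k$. Hence

$$
k=v\langle1/n_k\rangle_c\ge v,
\tag{10}
$$

which is the inequality of Moser and of Deift and Simon [21]. In particular, $f_s\le1$.

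*Any nonconstant barrier profile, however weak, gives $\eta>1$ if only its lowest band is occupied.* Second-order perturbation theory in $k$ gives

$$v'(k)=1-2\sum_{j>1}\frac{|p_{j1}|^2}{\varepsilon_j-\varepsilon_1}<1,$$

where $p_{j1}$ are the interband momentum matrix elements. Let $v(k_0)=u$. Equations (9) and (10) yield $k_F^3/3\ge\int_0^{k_0}v^2dk>\int_0^{k_0}v^2v'dk=u^3/3$.

*For every barrier profile and any number of occupied bands, the gain is capped by the superfluid fraction:*

$$
\eta^3\le\frac{3-2f_s+\sqrt{3(1-f_s)(3-f_s)}}{f_s^2}\le\frac{6}{f_s^2},
\qquad f_s\eta<1.29 .
\tag{11}
$$

To prove this, set $k_F=1$. We may assume $u<1$, since the bounds are otherwise trivial. For any $k_1\ge u$, Eq. (9) gives

$$S-\frac{u}{k_1}P\le\int_0^{k_\mu}v\Big(v-\frac{uk}{k_1}\Big)dk .$$

By Eq. (10), $0\le v\le\min(k,u)$. The integrand is nonpositive for $k>k_1$. For $k<k_1$ it is convex in $v$ and is largest at $v=\min(k,u)$, where it is nonnegative. Therefore

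$$
S-\frac{u}{k_1}P\le\frac{u^3}{3}\Big(1-\frac u{k_1}\Big)+\frac{u^2(k_1-u)^2}{2k_1}.
$$

Inserting $P=1/3$ and choosing $k_1^2=(2+u^3)/3u$, which satisfies $k_1\ge u$, we obtain

$$
f_s\le\sqrt{3u^3(2+u^3)}-2u^3 .
\tag{12}
$$

Squaring gives $u^6-(6-4f_s)u^3+f_s^2\le0$. The smaller root of this quadratic in $u^3=\eta^{-3}$ gives the first bound in Eq. (11). Dividing Eq. (12) by $u$ gives $f_s\eta\le\sqrt{3u(2+u^3)}-2u^2$. The right side is largest at $u^3=\sqrt7-5/2$, where it equals $1.287$.

*The exponent in Eq. (11) is optimal: for every $0<f_s<1$ there is a barrier array with $\eta\ge f_s^{-2/3}$.* We use the Lamé potential

$$
V(x)=m\kappa^2\,{\rm sn}^2(\kappa x|m),\qquad 0<m<1,
\tag{13}
$$

which has height $V_0=m\kappa^2$ and period $a=2K/\kappa$. Here $K$ and $E$ are the complete elliptic integrals with parameter $m$. The scale $\kappa$ is fixed by the density, and we set it to one. Let $m'=1-m$ and $e=E/K=\langle{\rm dn}^2\rangle_c$.

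The lowest band of this potential is known in closed form [22]. Its energies are $\varepsilon=(m+t)/2$ with $0\le t\le m'$, and

$$
n_t=\frac{{\rm dn}^2x-t}{e-t},\qquad v=\frac{\sqrt{Q(t)}}{e-t},\qquad Q(t)=t(m'-t)(1-t).
\tag{14}
$$

One can check this by substituting $\psi=\sqrt{n_t}\exp(i\int v\,dx/n_t)$ and using $[({\rm dn}^2x)']^2=-4Q({\rm dn}^2x)$. We place $\mu$ at $t_F=4m'/5$.

The key property is that $v(k)$ is concave. Since $dv/dk=d(v^2)/dt$, it suffices to show that $v^2$ is concave in $t$. Expanding the cubic $Q$ about $t=e$, with $z=e-t\in(0,e]$, gives

$$
\frac{d^2(v^2)}{dt^2}=\frac{2}{z^4}\big[3Q(e)-zQ'(e)\big].
$$

The bracket is linear in $z$, so we check its endpoints. At $z=0$ it is negative, because $m'<e<1$. At $z=e$ it equals $e[2m'-(1+m')e]$. The identity ${\rm dn}(x)\,{\rm dn}(x+K)=\sqrt{m'}$ implies $e\ge\sqrt{m'}\ge2m'/(1+m')$, so this value is also nonpositive.

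The region under the graph of $v(k)$ is therefore convex, with width $k_\mu$, height $u$ and area $A\ge uk_\mu/2$. The centroid of a planar convex region lies in the middle third of its extent in every direction. Its coordinates here are $P/A$ and $S/2A$, so $P\le2k_\mu A/3$ and $S\ge2uA/3$. Combining these inequalities gives

$$
f_s^2\eta^3=\frac{3S^2}{u^3P}\ge1 .
\tag{15}
$$

To evaluate the integrals, set $t=m'\sin^2\theta$ and $\gamma=(e-t)/\sqrt{1-t}$. Then $dk=\gamma\,d\theta$ and

$$
P=\frac12\int_0^{\theta_F}(t_F-t)\,\gamma\,d\theta,\qquad
S=m'^2\int_0^{\theta_F}\frac{\sin^2\theta\cos^2\theta}{\gamma}\,d\theta,\qquad \sin^2\theta_F=\frac45 .
\tag{16}
$$

The fraction $f_s$ is continuous in $m$ and equals one at $m=0$. As $m\to1$, $e$ vanishes only logarithmically and $\gamma/e\to1$, so $f_s\propto m'/e^2\to0$. Every value of $f_s$ is thus realized, which proves the statement.

In the same limit, with $\alpha=2\theta_F$,

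$$
f_s^2\eta^3\to\frac{3(\alpha-\sin\alpha\cos\alpha)^2}{4(\sin\alpha-\alpha\cos\alpha)}=2.56 .
$$

Hence $\eta\simeq1.37f_s^{-2/3}$, within a factor $1.33$ of the general cap.

The gap equation for this array has a simple form. From Eq. (14),

$$\langle n_tn_{t'}\rangle_c=1+\frac{\sigma^2}{(e-t)(e-t')},\qquad
\sigma^2=\langle{\rm dn}^4\rangle_c-e^2=\frac{2(1+m')e-m'}{3}-e^2 .$$

Equation (2) then gives

$$
\Delta(t)=C\Big(1+\frac{\beta}{e-t}\Big),\qquad C=gN_F\langle L\Delta\rangle_F,\qquad 0<\beta\le\frac{\sigma^2}{e-t_F}.
\tag{17}
$$

It follows that $\Delta_{\max}/\Delta_{\min}\le e/(e-t_F)$, which tends to one as $m\to1$. The two sides of Eq. (7) therefore coincide in this limit, and the exponent $2/3$ holds for $w_*$ itself.

The gain also survives if the interaction is held fixed instead of the gap. The function $\Delta\,{\rm arsinh}(\omega_c/\Delta)$ is increasing, so $\Delta_{\min}\ge C$ implies $gN_F\,{\rm arsinh}(\omega_c/\Delta_{\min})\le1$. In the lowest band, Eqs. (9) and (10) give $k_\mu\ge k_F$, so $N_F$ is at least its clean value. Thus $\Delta_{\min}$ is at least the clean gap at the same $g$, $\omega_c$ and density.

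*Ordered barriers can also raise the current above the clean depairing current.* Table I lists values of the integrals in Eq. (16). For $m=1/2$ we have $e=0.7285$, $P=0.08853$, $S=0.07500$, $k_F=0.6428$ and $u=0.4881$. At equal excitation gap, $J_*$ is at least $1.11J_{\rm pb}$, which is 10% above the clean maximum of $1.01J_{\rm pb}$. The barriers strongly slow the fastest fermions, which set the threshold, and have less effect on the Fermi-surface average that sets the current.

**Table I.** The array (13) at $t_F=4m'/5$. At equal density and excitation gap, $\eta$ and $f_s\eta$ are lower bounds on $w_*/w_{\rm pb}$ and $J_*/J_{\rm pb}$.

| $m$ | $k_Fa$ | $V_0/\varepsilon_F$ | $f_s$ | $\eta$ | Cap on $\eta$, Eq. (11) | $f_s\eta$ |
|---|---|---|---|---|---|---|
| 0.50 | 2.38 | 2.42 | 0.847 | 1.32 | 1.47 | 1.12 |
| 0.75 | 2.04 | 6.73 | 0.632 | 1.72 | 2.03 | 1.09 |
| 0.90 | 1.65 | 17.5 | 0.389 | 2.48 | 3.07 | 0.965 |

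The excess current remains if the clean ring is assigned the largest gap. Equations (4), (14) and (17) give

$$
\frac{w_*}{w_{\rm pb}(\Delta_{\max})}=k_F\,\frac{e-t_F}{e-t_F+\beta}\,\min_{t\le t_F}\frac{e-t+\beta}{\sqrt{Q(t)}},
$$

which decreases with $\beta$. For $m=1/2$, $\sigma^2=0.0311$ and $\beta<0.095$. At $\beta=0.095$ the minimum is $2.544$, reached near $t=0.32$. We obtain $w_*>1.26\,w_{\rm pb}(\Delta_{\max})$ and $J_*>1.07\,J_{\rm pb}(\Delta_{\max})$.

Part of the gain at equal gap comes with a larger density of states. One may therefore prefer to compare rings with equal condensation energy $N_F\langle\Delta_k^2\rangle_F/2$. With this convention, Eq. (4) gives, for any periodic array,

$$
f_s\Big(\frac{w_*}{w_{\rm pb}}\Big)^2=\frac{3\langle(v_k^x)^2\rangle_F}{\langle\Delta_k^2\rangle_F}\Big(\frac{w_*}{2R}\Big)^2\le3 .
\tag{18}
$$

For the Lamé array, $S\ge u^2k_\mu/3$ shows that the left side is at least $(\Delta_{\min}/\Delta_{\max})^2$. The gain is again unbounded, now with optimal exponent $1/2$. For $m=1/2$, where $k_\mu/k_F=1.06$, the current still exceeds $1.04J_{\rm pb}$.

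## Conclusions

We have shown that the clean-ring pair-breaking threshold does not limit the stabilization of persistent currents by impurities. In a weakly coupled ring with a dense ordered array, every winding number below $w_*$ is fully paired and stable, and $w_*/w_{\rm pb}$ can be arbitrarily large. For radial barriers at equal density and gap, the best enhancement factor obeys

$$f_s^{-2/3}\le\eta_{\max}(f_s)\le6^{1/3}f_s^{-2/3}.$$

The quantity that remains bounded is the current. It can exceed the clean depairing current, but in a fully paired state it stays below $1.29J_{\rm pb}(\Delta_{\max})$.

These results are consistent with the data of Ref. [9], where the impurities were more than two coherence lengths apart and formed a single row in the middle of a wide ring. Our arrays span the ring and have spacings of the order of the Fermi wavelength. A natural test would use the first row of Table I, with the phase imprinted after the barriers are in place.

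The derivation assumes a thin ring, static impurities and weak coupling. It does not describe vortex motion above threshold, and it leaves the optimal prefactor of $f_s^{-2/3}$ open. Once the gap becomes comparable to band energies, interband terms change the superfluid fraction [23]. Quantitative predictions at $a_sk_F=-1$, or for the slab phase of neutron-star crusts, will therefore require full BdG calculations.
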